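\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\srLie}{\mathsf{sLie}^{r}}
\newcommand{\srLiexi}{\mathsf{sLie}^{r}_{\xi}}
\newcommand{\sotrcoalg}{\mathsf{s}_0\mathsf{CoAlg}^{tr}}
\newcommand{\sL}{s\mathcal{L}}
\newcommand{\sCA}{s\mathcal{CA}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\barW}{\overline{W}}
\newcommand{\LQ}{\mathbb{L}Q}
\newcommand{\Symtr}{\mathrm{Sym}^{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\calJ}{\mathcal J}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

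\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\newtheorem*{varcor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Koszul duality without connectivity]{Koszul duality for non-connected simplicial restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbf F$ be a field of characteristic $p>0$. For $\mathbf F$ perfect, N.~Konovalov identified the homotopy theory of reduced simplicial truncated coalgebras with that of $\mathbf F$-complete simplicial restricted Lie algebras, and he characterized the connected $\mathbf F$-complete algebras by their homotopy groups. We remove the hypotheses of connectivity and perfectness. A simplicial restricted Lie algebra is $\mathbf F$-complete if and only if its homotopy groups satisfy Hensel's lemma in countably many variables, and if and only if it is an iterated homotopy limit of trivial algebras.

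We also compute the $\mathbf F$-completion of an arbitrary object by a transfinite tower, and we show that $\omega$ stages do not suffice for the free algebra on two generators. As an application, we describe all fibrations in Konovalov's localized model structure. We prove that his adjunction is a Quillen equivalence for this structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite[Theorem~5.5]{Bou75}, A.~K.~Bousfield showed that the homotopy groups of a connected space $X$, together with the action of $\pi_1(X)$, determine whether $X$ is local with respect to mod-$p$ homology. If $X$ is simply connected, the condition is derived $p$-completeness. The fundamental group brings in conditions of another kind. E.~Dror~Farjoun, K.~Orr, and S.~Shelah~\cite{FOS89} described homologically local groups by means of infinite systems of equations.

The same problem arises in Koszul duality. For a perfect field $\kk$ of characteristic $p$, N.~Konovalov~\cite[Theorem~C]{Kon22} constructed an equivalence
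$$\sCA_0\simeq \sL_\xi$$
between the $\infty$-category of reduced simplicial truncated coalgebras and the $\infty$-category of \emph{$\kk$-complete} simplicial restricted Lie algebras, that is, of algebras which are local with respect to homology. He also proved that a \emph{connected} algebra is $\kk$-complete exactly when its homotopy groups are derived complete with respect to the $p$-operation $\xi$, see~\cite[Theorem~D]{Kon22}. The description of the other objects of $\sL_\xi$, and of the completion functor on non-connected algebras, is left open in~\cite[Section~1.1]{Kon22}, and we know of no later work on it. In this paper we give both descriptions, over an arbitrary field.

\subsection{Results}
From now on, $\kk$ is any field of characteristic $p>0$. Let $\ff$ be the free restricted Lie algebra on $x_1,x_2,\ldots$. An element of $\ff$ is \emph{decomposable} if it is a linear combination of brackets and values of $\xi$. We call a restricted Lie algebra $\fg$ \emph{Henselian} if, for all decomposable $w_1,w_2,\ldots\in\ff$ and all $a_1,a_2,\ldots\in\fg$, the system
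$$x_i=a_i+w_i(x_1,x_2,\ldots),\qquad i\geq 1,$$
has a unique solution in $\fg$. Similarly, a module $M$ over an augmented ring is \emph{Henselian} if every system
$$x_i=a_i+\sum_j r_{ij}x_j,\qquad i\geq 1,$$
has a unique solution in $M$. Here $a_i\in M$, each sum is finite, and the $r_{ij}$ lie in the augmentation ideal.

Let $L$ be an object of the category $\srLie$ of simplicial restricted Lie algebras. Two augmented rings act on $\pi_n(L)$, $n\geq1$: the restricted enveloping algebra $U^r(\pi_0L)$ and the twisted polynomial ring $\kk\{\xi\}$. For a simplicial vector space $V$, let $\triv(V)$ be $V$ with zero bracket and zero $p$-operation. We call $L$ \emph{pronilpotent} if it belongs to the smallest class which contains all $\triv(V)$ and is closed under weak equivalences and homotopy limits.

\begin{varthm}[Theorem~\ref{thm: complete} and Corollary~\ref{cor: pronilpotent}]\label{intro A}
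The following conditions on $L\in\srLie$ are equivalent:
\begin{enumerate}
\item $L$ is $\kk$-complete;
\item the restricted Lie algebra $\pi_0(L)$ is Henselian, and each $\pi_n(L)$, $n\geq 1$, is Henselian both over $U^r(\pi_0L)$ and over $\kk\{\xi\}$;
\item $L$ is pronilpotent.
\end{enumerate}
\end{varthm}

If $\kk$ is perfect, then an $\kk\{\xi\}$-module is Henselian if and only if it is derived $\xi$-adic complete (Proposition~\ref{prop: derived complete}). So the case $\pi_0(L)=0$ of Theorem~\ref{intro A} contains~\cite[Theorem~D]{Kon22}, which our proof does not use. The condition involving $U^r(\pi_0L)$ cannot be omitted, see Example~\ref{exmp: naive}.

\begin{varcor}[Theorem~\ref{thm: koszul}]
Over any field of characteristic $p$, the $\infty$-category $\sCA_0$ is equivalent to the $\infty$-category of simplicial restricted Lie algebras which satisfy the conditions of Theorem~\ref{intro A}.
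\end{varcor}

With condition~(3), the corollary has the shape of a conjecture of J.~Francis and D.~Gaitsgory~\cite[Conjecture~3.4.5]{FG12} on algebras over operads. That conjecture, which involves a different notion of coalgebra, was disproved by G.~Heuts~\cite{Heu24}. The operadic counterpart of the implication $(3)\Rightarrow(1)$ is due to Y.~Zhang~\cite{Zha19}.

The equivalence of~(1) and~(2) is modelled on Bousfield's theorem, and the idea of using infinite systems comes from~\cite{FOS89}; compare also~\cite{CR97}. The Postnikov tower of a non-connected algebra need not consist of principal fibrations, so the induction of~\cite{Kon22} is not available. We replace it by a relative Hurewicz theorem which allows any $\pi_0$ (Theorem~\ref{thm: hurewicz}) and a Nakayama lemma for homotopy fibers (Lemma~\ref{lmm: nakayama}).

Next, we describe the $\kk$-completion $L\to L_\xi L$. The construction follows the long tower of E.~Dror and W.~Dwyer~\cite{DD77} for spaces. We write $\LQ$ for the derived functor of indecomposables.

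\begin{varthm}[Theorem~\ref{thm: tower}]\label{intro B}
Let $L\in\srLie$ be cofibrant. Define a tower under $L$, indexed by ordinals, by $T_0=0$,
$$T_{\alpha+1}=\fib\big(T_\alpha\to\triv\,\cofib(\LQ L\to\LQ T_\alpha)\big),$$
and by taking homotopy limits at limit ordinals. Then $L\to T_\alpha$ is an $\kk$-completion for all sufficiently large $\alpha$.
\end{varthm}

The passage beyond $\omega$ is necessary even for finitely generated algebras.

\begin{varthm}[Theorem~\ref{thm: free} and Corollary~\ref{cor: omega}]\label{intro C}
Let $\ff_2$ be the free restricted Lie algebra on two generators. Then $\pi_0(L_\xi\ff_2)$ is not residually nilpotent. Neither $T_\omega(\ff_2)$ nor the completion of $\ff_2$ with respect to weight is an $\kk$-completion of $\ff_2$.
\end{varthm}

Related results on the homology of completions were obtained by A.~K.~Bousfield for free groups~\cite{Bou77}, by S.~O.~Ivanov and R.~Mikhailov for free pro-$p$ groups~\cite{IM18}, and by S.~O.~Ivanov, R.~Mikhailov, and A.~Zaikovskii for ordinary Lie algebras~\cite{IMZ20}. From the last two papers we take the idea of detecting elements in a tensor square of the ring of power series.

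\subsection{Applications}
Suppose that $\kk$ is perfect. If $\pi_0(L)$ is finite-dimensional, the systems of equations disappear from Theorem~\ref{intro A}: in this case $L$ is $\kk$-complete if and only if $\pi_0(L)$ is $p$-nilpotent and the higher homotopy groups are derived $\xi$-adic complete (Corollary~\ref{cor: finite}).

Our method applies to maps as well as to objects. Let $\srLiexi$ be the localized model category of~\cite[Theorem~B]{Kon22}, whose fibrations are defined there only by a lifting property. For a sequence $w=(w_i)$ of decomposable elements of $\ff$, put $\Phi_w(x)=(x_i-w_i(x))_{i\geq1}$.

\begin{varthm}[Theorems~\ref{thm: fibrations} and~\ref{thm: quillen}]\label{intro D}
Let $\kk$ be perfect.
\begin{enumerate}
\item A map $E\to B$ is a fibration in $\srLiexi$ if and only if it is a Kan fibration and, for every $w$, the following square of simplicial sets is homotopy cartesian:
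\begin{equation}\label{eq: square}
\begin{tikzcd}
E^{\N}\arrow{r}{\Phi_w}\arrow{d}&E^{\N}\arrow{d}\\
B^{\N}\arrow{r}{\Phi_w}&B^{\N}.
\end{tikzcd}
\end{equation}
\item The adjunction $PG\colon\sotrcoalg\rightleftarrows\srLiexi:\barW U^r$ of~\cite[Theorem~A]{Kon22} is a Quillen equivalence.
\end{enumerate}
\end{varthm}

The second part answers a question raised in~\cite[Section~3.2]{Kon22}. We do not obtain a closed formula for $\pi_*(L_\xi L)$. In particular, we do not know the higher homotopy groups of $L_\xi\ff_2$, see Remark~\ref{rmk: open}.

\subsection{Organization}
Section~\ref{sec: algebra} treats Henselian modules and algebras. In Section~\ref{sec: homotopy} we prove the Hurewicz theorem and the Nakayama lemma, and we deduce a Whitehead theorem. Theorems~\ref{intro A} and~\ref{intro B} are proved in Section~\ref{sec: complete}. Coalgebras first appear in Section~\ref{sec: koszul}, which contains the corollary above and Theorem~\ref{intro D}. Finally, Section~\ref{sec: free} is devoted to Theorem~\ref{intro C}.

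\subsection{Notation}
We set $\N=\{1,2,\ldots\}$. Gothic letters denote restricted Lie algebras, which we also regard as constant simplicial objects. Subalgebras and ideals are closed under $\xi$. We write $L^r(V)$ for the free restricted Lie algebra on $V$, and $\Symtr(V)$ for the quotient of the symmetric Hopf algebra by the elements $v^p$, $v\in V$. The ring $\kk\{\xi\}$ is generated by $\kk$ and $\xi$ subject to $\xi a=a^p\xi$; its augmentation ideal is generated by $\xi$.

If $\xi$ is defined on a set $S$, then $\langle\xi S\rangle$ is the linear span of $\xi(S)$. We put
$$D(\fg)=[\fg,\fg]+\langle\xi\fg\rangle,\qquad Q(\fg)=\fg/D(\fg).$$
The functor $Q$ is called $\mathsf{Ab}_\xi$ in~\cite{Kon22}.

We give $\srLie$ the cofibrantly generated simplicial model structure of~\cite[Section~II.4]{Qui67}, and we denote its $\infty$-category by $\sL$. Weak equivalences and fibrations are those of the underlying simplicial sets. Thus all objects are fibrant and all surjections are fibrations. A cofibrant object is degreewise a retract of a free algebra. The functors $Q\dashv\triv$ form a simplicial Quillen adjunction, and $\pi_0\LQ(L)=Q(\pi_0L)$. The reduced homology of $L$ is $\widetilde H_{n+1}(L;\kk)=\pi_n\LQ(L)$.

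An \emph{$\kk$-equivalence} is a map inducing an isomorphism on homology. An object $L$ is \emph{$\kk$-complete} if $\Map(B,L)\to\Map(A,L)$ is a weak equivalence for each $\kk$-equivalence $A\to B$ of cofibrant objects. An \emph{$\kk$-completion} $L\to L_\xi L$ is an $\kk$-equivalence with $\kk$-complete target. For perfect $\kk$, these notions agree with those of~\cite[Section~5.3]{Kon22}.

\section{Algebraic background}\label{sec: algebra}
In Section~\ref{sec: modules} we introduce Henselian modules and compare them with derived complete ones. In Section~\ref{sec: algebras} we show that an abelian extension of a Henselian restricted Lie algebra by a Henselian module is Henselian, and we prove the converse for split extensions.

\subsection{Henselian modules}\label{sec: modules}

\begin{dfn}
Let $R$ be a ring with a chosen two-sided ideal $I$. A left $R$-module $M$ is \emph{Henselian} if the map $1-J\colon M^{\N}\to M^{\N}$ is bijective for every $\N\times\N$ matrix $J$ over $I$ with finitely many non-zero entries in each row.
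\end{dfn}

For $U^r(\fg)$ and $\kk\{\xi\}$, we always choose the augmentation ideal.

\begin{lmm}\label{lmm: modules}
A module killed by a power of $I$ is Henselian. A limit of Henselian modules is Henselian. If two terms of a short exact sequence are Henselian, then so is the third.
\end{lmm}

\begin{proof}
In the first case $J$ acts nilpotently on $M^{\N}$. The other claims hold because $1-J$ is a natural endomorphism of the functor $M\mapsto M^{\N}$, which is exact and preserves limits.
\end{proof}

Suppose that $\kk$ is perfect. Let $0\to F_1\to F_0\to M\to0$ be a free resolution over $\kk\{\xi\}$, and put $\widehat F_i=\lim_rF_i/\xi^rF_i$. The module $M$ is \emph{derived $\xi$-adic complete} if $\widehat F_1\to\widehat F_0$ is injective and $M$ maps isomorphically to its cokernel. By~\cite[Section~5.2]{Kon22}, this holds if and only if
\begin{equation}\label{eq: hom ext}
\Hom_{\kk\{\xi\}}(\kk\{\xi^{\pm}\},M)=\Ext^1_{\kk\{\xi\}}(\kk\{\xi^{\pm}\},M)=0,
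\end{equation}
where $\kk\{\xi^{\pm}\}$ is the ring of twisted Laurent polynomials.

\begin{prop}\label{prop: derived complete}
Let $\kk$ be perfect. An $\kk\{\xi\}$-module is Henselian if and only if it is derived $\xi$-adic complete.
\end{prop}

\begin{proof}
If $M$ is derived complete, then $\widehat F_0$, $\widehat F_1$, and hence $M$ are Henselian by Lemma~\ref{lmm: modules}. Conversely, the left module $\kk\{\xi^{\pm}\}$ has a free resolution with generators $e_i\mapsto\xi^{-i}$ and relations $e_i-\xi e_{i+1}$. So the groups in~\eqref{eq: hom ext} are the kernel and the cokernel of the map $(m_i)\mapsto(m_i-\xi m_{i+1})$ on $M^{\N}$. They vanish if $M$ is Henselian.
\end{proof}

We return to an arbitrary field. The next definition describes Beck modules over a restricted Lie algebra, cf.~\cite{Dok04}.

\begin{dfn}
Let $R(\fg)$ be the ring generated by $U^r(\fg)$ and $\xi$ subject to $\xi a=a^p\xi$ for $a\in\kk$ and $g\xi=0$ for $g\in\fg$. Its chosen ideal $I(\fg)$ is generated by $\fg$ and $\xi$. By a \emph{$\fg$-module} we mean a left $R(\fg)$-module.
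\end{dfn}

\begin{prop}\label{prop: two rings}
A $\fg$-module $M$ is Henselian if and only if it is Henselian both over $U^r(\fg)$ and over $\kk\{\xi\}$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, consider the submodule $M'=\langle\xi M\rangle$ and the quotient $M''=M/M'$. Since $\fg$ acts by zero on $M'$, this module is Henselian over $U^r(\fg)$. By Lemma~\ref{lmm: modules}, so is $M''$. The ring $R(\fg)$ acts on $M''$ through its quotient $U^r(\fg)$, and so $M''$ is Henselian over $R(\fg)$.

In the same way, $\xi$ acts by zero on $M''$, so $M''$ and hence $M'$ are Henselian over $\kk\{\xi\}$. The ring $R(\fg)$ acts on $M'$ through its quotient $\kk\{\xi\}$, and so $M'$ is Henselian over $R(\fg)$. Now we apply Lemma~\ref{lmm: modules} to $R(\fg)$.
\end{proof}

\subsection{Henselian restricted Lie algebras}\label{sec: algebras}

\begin{dfn}
A \emph{system} is a sequence $w=(w_i)_{i\in\N}$ in $D(\ff)$. It defines an endomorphism $\phi_w$ of $\ff$ by $x_i\mapsto x_i-w_i$, and hence a natural self-map $\Phi_w$ of the set $\fg^{\N}=\Hom(\ff,\fg)$. We say that $\fg$ is \emph{Henselian} if $\Phi_w$ is bijective for every system $w$.
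\end{dfn}

Clearly, limits and retracts of Henselian algebras are Henselian.

\begin{rmk}\label{rmk: coefficients}
The variables may be indexed by any countable set, and one may allow coefficients. Indeed, let $v_i(y;x)$ be decomposable words in two sequences of variables. They define a system $w$ with
$$\Phi_w(y;x)=(y;\,x-v(y;x)).$$
So, if $\fg$ is Henselian and $a,c\in\fg^{\N}$, the equations $x_i=a_i+v_i(c;x)$ have a unique solution.
\end{rmk}

Let $M\subset\fe$ be an ideal with $[M,M]=0$, and let $\fg=\fe/M$. The bracket and the $p$-operation make $M$ into a $\fg$-module.

\begin{prop}\label{prop: extension}
If $\fg$ and $M$ are Henselian, then so is $\fe$. The converse holds if $\fe\to\fg$ has a section.
\end{prop}

\begin{proof}
For $u,v\in\fe$ with images $\bar u,\bar v\in\fg$, and for $m,m'\in M$, we have
$$[u+m,v+m']=[u,v]+\bar um'-\bar vm,\qquad\xi(u+m)=\xi(u)+\bar u^{p-1}m+\xi m.$$
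Fix a system $w$ and $a\in\fe^{\N}$. By these formulas and induction on the length of words, there is a row-finite matrix $J$ over $I(\fg)$ such that
$$\Phi_w(a+m)=\Phi_w(a)+(1-J)m,\qquad m\in M^{\N}.$$
Thus, if $\fg$ and $M$ are Henselian, then $\Phi_w$ is bijective on the base and on the fibers of $\fe^{\N}\to\fg^{\N}$. Hence it is bijective on $\fe^{\N}$.

Conversely, let $\fe=\fg\ltimes M$ be Henselian. Then its retract $\fg$ is Henselian. Every element of $I(\fg)$ is a linear combination of non-empty products of $\xi$ and elements of $\fg$. Therefore, given $J$, there are $c\in\fg^{\N}$ and decomposable words $v_i(y;x)$ with $v_i(y;0)=0$ such that $Jm=v(c;m)$ for all $m\in M^{\N}$. For $a\in M^{\N}$, the equation $x=a+v(c;x)$ has a unique solution in $\fe^{\N}$. The image of this solution in $\fg^{\N}$ satisfies $x=v(c;x)$, and so it is zero by uniqueness. Thus the solution lies in $M^{\N}$, and $1-J$ is bijective.
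\end{proof}

\begin{exmp}\label{exmp: nilpotent}
We say that $\fg$ is \emph{$p$-nilpotent} if the sequence of ideals
$$D^1\fg=\fg,\qquad D^{i+1}\fg=[\fg,D^i\fg]+\langle\xi D^i\fg\rangle$$
reaches zero. Its successive quotients are killed by $I(\fg)$. By Proposition~\ref{prop: extension}, $p$-nilpotent algebras and their limits are Henselian.
\end{exmp}

\section{Homotopy theory of Henselian maps}\label{sec: homotopy}
In Section~\ref{sec: hurewicz} we bound the kernel of the relative Hurewicz homomorphism. In Section~\ref{sec: henselian maps} we define Henselian maps and prove the Nakayama lemma for them. These two results yield the Whitehead theorem (Theorem~\ref{thm: whitehead}).

\subsection{Relative Hurewicz theorem}\label{sec: hurewicz}
A map $f\colon E\to B$ in $\srLie$ factors functorially as
$$E\hookrightarrow P(f)=E\times_BB^{\Delta^1}\xrightarrow{q}B,$$
where the first map is a weak equivalence and $q$ is a fibration. We take $\fib(f)=\ker(q)$ as the homotopy fiber. For $n\geq0$, we call $f$ \emph{$n$-connected} if $\pi_0(f)$ is surjective and $\pi_i\fib(f)=0$ for $i<n$.

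Since $\fib(f)$ is an ideal in $P(f)$, each $c\in E_0$ acts on it by the bracket with the degeneracies of $c$. The induced operator $[c,-]$ on $\pi_n\fib(f)$, $n\geq0$, depends only on the class of $c$ in $\pi_0(E)$. The pointed simplicial map $\xi$ acts on $\pi_n\fib(f)$ as well. Both operations are natural in the arrow $f$. For a subspace $S\subset\pi_n\fib(f)$, we put
$$D_E(S)=[\pi_0E,S]+\langle\xi S\rangle.$$

If $E$ and $B$ are cofibrant, the unit of the adjunction $Q\dashv\triv$ induces the \emph{Hurewicz homomorphism}
$$h\colon\pi_n\fib(f)\to\pi_n\fib(\triv\,Qf).$$
It is invariant under weak equivalences of such arrows. For a general $f$, we define $h$ by cofibrant replacement.

\begin{thm}\label{thm: hurewicz}
Let $f\colon E\to B$ be $n$-connected, $n\geq0$. Then the kernel of $h$ on $\pi_n\fib(f)$ is contained in $D_E(\pi_n\fib(f))$.
\end{thm}

\begin{proof}
The statement is invariant under weak equivalences of arrows. We first reduce to the case where $E$ and $B$ are cofibrant, $f$ is surjective, and $f$ is bijective in degrees less than $n$.

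We may assume that $E$ is cofibrant. Factor $f$ as $E\to B'\to B$ by attaching, successively for $m=n+1,n+2,\ldots$, one free $m$-cell for each lifting problem against $\partial\Delta^m\subset\Delta^m$. Then $E\to B'$ is a cofibration which is bijective in degrees at most $n$, and $B'\to B$ has the right lifting property against $\partial\Delta^m\subset\Delta^m$ for $m>n$. Hence $\pi_iB'\to\pi_iB$ is injective for $i\geq n$ and surjective for $i>n$. It is also bijective for $i<n$ and surjective for $i=n$, because $f$ is $n$-connected. So we may replace $B$ by $B'$. Next, choose an acyclic simplicial vector space $V$ with $V_i=0$ for $i<n$ and a linear map $V\to B'$ which is surjective on normalized chains in degrees greater than $n$; a sum of disk complexes will do. Replacing $E$ by $E\sqcup L^r(V)$ completes the reduction.

Put $K=\ker(f)$ and $K'=[E,K]+\langle\xi K\rangle$. Each $B_i$ is a retract of a free algebra, so $E_i\cong B_i\ltimes K_i$ and $D(E_i)=D(B_i)\oplus K'_i$. Hence $Qf$ is surjective with kernel $K/K'$, and $h$ is the map $\pi_nK\to\pi_n(K/K')$. Therefore each class in $\ker(h)$ is represented by an element of $K'_n$, that is, by a linear combination of elements $[e,z]$ and $\xi(z)$ with $e\in E_n$ and $z\in K_n$.

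Since $K$ vanishes below degree $n$, every $z\in K_n$ is a cycle. In particular, the class of $\xi(z)$ lies in $D_E(\pi_nK)$. By the Eilenberg--Zilber theorem, the map $E\otimes K\to\pi_0(E)\otimes K$ is an isomorphism on $\pi_n$. So, if $c$ is a vertex of $e$, the cycles $e\otimes z$ and $s_0^nc\otimes z$ are homologous. Applying the bracket $E\otimes K\to K$, we see that the class of $[e,z]$ lies in $D_E(\pi_nK)$ too.
\end{proof}

\subsection{Henselian maps}\label{sec: henselian maps}
For $L\in\srLie$, we have $\Map(\ff,L)=L^{\N}$, and $\phi_w$ induces the simplicial map $\Phi_w$. We will often use that homotopy groups commute with arbitrary products of Kan complexes.

\begin{dfn}
A map $E\to B$ in $\srLie$ is \emph{Henselian} if the square~\eqref{eq: square} is homotopy cartesian for every system $w$. An object $L$ is \emph{Henselian} if $L\to0$ is, that is, if all maps $\Phi_w\colon L^{\N}\to L^{\N}$ are weak equivalences.
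\end{dfn}

These notions are invariant under weak equivalences. Any map between Henselian objects is Henselian.

Let $n\geq1$, let $S^n=\Delta^n/\partial\Delta^n$, and let $L^{S^n}\in\srLie$ be the unpointed mapping object. Evaluation at the base point gives a split extension
$$\pi_0(L^{S^n})=\pi_0(L)\ltimes\pi_n(L).$$
The ideal $\pi_n(L)$ is abelian. Indeed, the bracket $L\times L\to L$ vanishes on both factors, and so it induces zero on $\pi_n$. Thus $\pi_n(L)$ is a $\pi_0(L)$-module.

\begin{prop}\label{prop: homotopy groups}
An object $L\in\srLie$ is Henselian if and only if the algebra $\pi_0(L)$ and the $\pi_0(L)$-modules $\pi_n(L)$, $n\geq1$, are Henselian.
\end{prop}

\begin{proof}
If $L$ is Henselian, then so is $L^{S^n}$, because $(L^{S^n})^{\N}=(L^{\N})^{S^n}$. Hence $\pi_0(L)\ltimes\pi_n(L)$ is Henselian, and we apply Proposition~\ref{prop: extension}.

For the converse, the same proposition shows that $\Phi_w$ is bijective on the source and on the target of the projection $\pi_0(L^{S^n})^{\N}\to\pi_0(L)^{\N}$. So it is bijective on the fibers. Since $L^{\N}$ is a simplicial abelian group, forgetting the base point identifies $\pi_n(L^{\N},a)$ with the fiber over the class of a vertex $a$. Thus $\Phi_w$ is bijective on $\pi_0$ and on all homotopy groups at all base points.
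\end{proof}

\begin{lmm}[Nakayama lemma]\label{lmm: nakayama}
Let $f\colon E\to B$ be a Henselian map.
\begin{enumerate}
\item If a subalgebra $S\subset\pi_0(B)$ satisfies $S\subset f(\pi_0E)+D(S)$, then $S\subset f(\pi_0E)$.
\item If $n\geq0$ and a subspace $S\subset\pi_n\fib(f)$ satisfies $S\subset D_E(S)$, then $S=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Let $b_1\in S$. Modulo $f(\pi_0E)$, it is a decomposable expression in finitely many elements of $S$. We treat these elements in the same way and continue. This gives a system $w$ and sequences $b\in S^{\N}$, $a\in(\pi_0E)^{\N}$ with $\Phi_w(b)=f(a)$. The set of components of a homotopy pullback surjects onto the pullback of the sets of components. Hence $b$ lifts to $(\pi_0E)^{\N}$.

(2) Let $s_1\in S$. As above, we find $s\in S^{\N}$ and $c\in E_0^{\N}$ such that $s_i=v_i(c;s)$, where each $v_i(y;x)$ is a linear combination of words $[y_j,x_k]$ and $\xi(x_k)$. Let $w$ be the system of Remark~\ref{rmk: coefficients}. The fibration $q\colon P(f)\to B$ is Henselian, and $\Phi_w$ fixes the vertex $(c;0)$. Therefore $\Phi_w$ restricts to a weak self-equivalence of the fiber through this vertex,
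$$X=\big(c+\fib(f)^{\N}\big)\times\fib(f)^{\N}.$$
Represent $s_i$ by $z_i\in\fib(f)_n$ with all faces zero. Then $\Phi_w(c;z)=(c;z-v(c;z))$, and this represents the trivial element of $\pi_n(X,(c;0))$. Hence so does $(c;z)$, which means that $s=0$.
\end{proof}

\begin{thm}[Whitehead theorem]\label{thm: whitehead}
A Henselian $\kk$-equivalence is a weak equivalence.
\end{thm}

\begin{proof}
Let $f\colon E\to B$ be such a map. Since $Q(\pi_0f)$ is surjective, Lemma~\ref{lmm: nakayama}(1) with $S=\pi_0(B)$ shows that $f$ is $0$-connected. Suppose that $f$ is $n$-connected. The target of $h$ is zero, so $\pi_n\fib(f)=D_E(\pi_n\fib(f))$ by Theorem~\ref{thm: hurewicz}. By Lemma~\ref{lmm: nakayama}(2), $f$ is $(n+1)$-connected.
\end{proof}

\section{\texorpdfstring{$\kk$}{F}-complete objects and the \texorpdfstring{$\kk$}{F}-completion}\label{sec: complete}
In Section~\ref{sec: characterization} we prove the equivalence of conditions~(1) and~(2) in Theorem~\ref{intro A}. In Section~\ref{sec: tower} we prove Theorem~\ref{intro B} and derive from it the equivalence with condition~(3).

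\subsection{Characterization by homotopy groups}\label{sec: characterization}
The constant object $\ff$ is cofibrant and $Q(\phi_w)$ is the identity, so $\phi_w$ is an $\kk$-equivalence. Factor it as a cofibration $j_w\colon\ff\to Z_w$ followed by a weak equivalence. Let $\calJ$ be the set which consists of the generating trivial cofibrations of $\srLie$ and the pushout-products of the maps $j_w$ with the inclusions $\partial\Delta^m\subset\Delta^m$, $m\geq0$.

\begin{prop}\label{prop: J}
\leavevmode
\begin{enumerate}
\item A map has the right lifting property against $\calJ$ if and only if it is a Henselian fibration.
\item Let $A$ be cofibrant. A map $A\to B$ is both a cofibration and an $\kk$-equivalence if and only if it is a retract of a relative $\calJ$-cell complex with source $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A fibration $E\to B$ lifts against all pushout-products of $j_w$ if and only if the Kan fibration
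$$\Map(Z_w,E)\to\Map(\ff,E)\times_{\Map(\ff,B)}\Map(Z_w,B)$$
is trivial. This says that the square~\eqref{eq: square} is homotopy cartesian.

(2) The functor $Q$ preserves colimits and tensors with simplicial sets. So it takes the maps in $\calJ$, and all relative $\calJ$-cell complexes, to trivial cofibrations. This proves sufficiency. Conversely, let $A\to B$ be a cofibration and an $\kk$-equivalence. By the small object argument, it is the composite of a relative $\calJ$-cell complex $A\to B'$ and a Henselian fibration $B'\to B$. The second map is an $\kk$-equivalence, and so it is a trivial fibration by Theorem~\ref{thm: whitehead}. Lifting $A\to B$ against it exhibits $A\to B$ as a retract of $A\to B'$.
\end{proof}

\begin{thm}\label{thm: complete}
An object $L\in\srLie$ is $\kk$-complete if and only if it is Henselian, and if and only if it satisfies condition~(2) of Theorem~\ref{intro A}.
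\end{thm}

\begin{proof}
An $\kk$-complete object is Henselian because each $\phi_w$ is an $\kk$-equivalence. Conversely, let $L$ be Henselian and let $i\colon A\to B$ be an $\kk$-equivalence of cofibrant objects. We may assume that $i$ is a cofibration. Its pushout-products with $\partial\Delta^m\subset\Delta^m$ are again cofibrations of cofibrant objects and $\kk$-equivalences. By Proposition~\ref{prop: J}, they lift against $L\to0$. So $\Map(B,L)\to\Map(A,L)$ is a trivial fibration. The last assertion follows from Propositions~\ref{prop: homotopy groups} and~\ref{prop: two rings}.
\end{proof}

\begin{cor}\label{cor: completion}
Every cofibrant $L$ has an $\kk$-completion with cofibrant target. The map $\pi_0(L)\to\pi_0(L_\xi L)$ is initial among maps from $\pi_0(L)$ to Henselian algebras.
\end{cor}

\begin{proof}
For the first claim, factor $L\to0$ as a relative $\calJ$-cell complex followed by a Henselian fibration. For the second, a Henselian algebra $\fh$ is $\kk$-complete as a constant object, and $\Map(L,\fh)$ is the discrete set $\Hom(\pi_0L,\fh)$.
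\end{proof}

\begin{cor}\label{cor: finite}
A finite-dimensional restricted Lie algebra is Henselian if and only if it is $p$-nilpotent. If $\kk$ is perfect and $\dim\pi_0(L)<\infty$, then $L$ is $\kk$-complete if and only if $\pi_0(L)$ is $p$-nilpotent and all $\pi_n(L)$, $n\geq1$, are derived $\xi$-adic complete.
\end{cor}

\begin{proof}
Let $\fg$ be finite-dimensional and Henselian. The ideals $D^i\fg$ stabilize, and the stable value is zero by Lemma~\ref{lmm: nakayama}(2) applied to $\fg\to0$. The converse is Example~\ref{exmp: nilpotent}.

A non-zero $p$-nilpotent algebra $\fg$ has a central element $z\neq0$ with $\xi(z)=0$, and $z$ generates a nilpotent ideal of $U^r(\fg)$. By induction on the dimension, the augmentation ideal of $U^r(\fg)$ is nilpotent if $\dim\fg<\infty$. Then every $U^r(\fg)$-module is Henselian, and we apply Theorem~\ref{thm: complete} and Proposition~\ref{prop: derived complete}.
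\end{proof}

\begin{exmp}\label{exmp: naive}
Let $\fa\subset\kk[[t]]$ be the space of additive power series $\sum_{i\geq0}a_it^{p^i}$. It is an abelian restricted Lie algebra with $\xi(s)=s^p$. Let $\fa$ act on $M=\kk((t))$ by multiplication, and let $\xi M=0$. For $n\geq1$, put $L=\fa\ltimes K(M,n)$, where $K(M,n)$ is the simplicial $\fa$-module with normalized chains $M$ in degree $n$. All homotopy groups of $L$, including $\pi_0(L)=\fa$, are $\xi$-adically complete $\kk\{\xi\}$-modules, and $\fa$ is Henselian. However, the equations $m_i=tm_{i+1}$ have the non-zero solution $m_i=t^{-i}$. So $L$ is not $\kk$-complete.
\end{exmp}

\subsection{The long tower}\label{sec: tower}
Let $L$ be cofibrant. We construct a tower of fibrations $T_\alpha=T_\alpha(L)$ and compatible maps $f_\alpha\colon L\to T_\alpha$, starting from $T_0=0$. Given $f_\alpha$, factor it functorially as a cofibration $\tilde f_\alpha\colon L\to\widetilde T_\alpha$ followed by a trivial fibration, and put
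$$C_\alpha=Q\widetilde T_\alpha/QL,\qquad T_{\alpha+1}=\fib\big(\widetilde T_\alpha\to\triv\,C_\alpha\big).$$
The composite $L\to\triv\,C_\alpha$ is zero, so the constant path defines $f_{\alpha+1}$. At a limit ordinal we take the limit, which is also the homotopy limit.

Each $T_\alpha$ is pronilpotent. The objects $\triv(V)$ are $\kk$-complete by adjunction, and $\kk$-complete objects are closed under homotopy limits. So all pronilpotent objects are $\kk$-complete.

For $n\geq0$, we put $A^n_\alpha=\pi_n\fib(f_\alpha)$. We also put $A^{-1}_\alpha=\pi_0(T_\alpha)/f_\alpha(\pi_0L)$, a quotient of vector spaces.

\begin{lmm}\label{lmm: step}
The image of $\pi_0T_{\alpha+1}\to\pi_0T_\alpha$ lies in $f_\alpha(\pi_0L)+D(\pi_0T_\alpha)$. If $f_\alpha$ is $n$-connected, $n\geq0$, then the image of $A^n_{\alpha+1}\to A^n_\alpha$ lies in $D_L(A^n_\alpha)$.
\end{lmm}

\begin{proof}
The first image lies in the kernel of $\pi_0T_\alpha\to\pi_0C_\alpha$, which is the stated subspace. For the second claim, consider the maps of arrows
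$$f_{\alpha+1}\to\tilde f_\alpha\to\triv\,Q\tilde f_\alpha\to(0\to\triv\,C_\alpha).$$
The middle one induces $h$. The last one induces a weak equivalence of homotopy fibers, since $0\to QL\to Q\widetilde T_\alpha\to C_\alpha\to0$ is exact. By construction, the composite factors through the arrow $0\to\Pi$, where $\Pi$ is the contractible object of paths in $\triv\,C_\alpha$ ending at zero. Hence the image of $A^n_{\alpha+1}$ lies in $\ker(h)$, and we apply Theorem~\ref{thm: hurewicz}.
\end{proof}

Fix $\alpha$. The images of $A^n_\beta\to A^n_\alpha$ decrease as $\beta$ runs through all ordinals above $\alpha$, and so they are eventually constant. Let $S^n_\alpha\subset A^n_\alpha$ be the stable image. Let $\alpha^*>\alpha$ be the least ordinal at which these images are attained for all $n\geq-1$. We call an ordinal $\lambda$ \emph{good} if $\lambda=\sup_i\alpha_i$ for a sequence with $\alpha_{i+1}=\alpha_i^*$. There are arbitrarily large good ordinals.

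\begin{lmm}\label{lmm: good}
Let $n\geq-1$. If $S^n_\alpha=0$ for all $\alpha$, then $A^n_\lambda=0$ for all good $\lambda$.
\end{lmm}

\begin{proof}
The space $A^n_\alpha$ is the $(n+1)$-st homology of the cone of the map $NL\to NT_\alpha$ of normalized chain complexes. The complex $NT_\lambda$ is the connective cover of the homotopy limit of the $NT_{\alpha_i}$ in unbounded complexes. So, for every $n\geq-1$, there is a Milnor exact sequence
$$0\to{\lim_i}^1A^{n+1}_{\alpha_i}\to A^n_\lambda\to\lim_iA^n_{\alpha_i}\to0.$$
By the choice of the $\alpha_i$, the left tower is Mittag-Leffler. By hypothesis, the maps in the right tower are zero.
\end{proof}

\begin{thm}\label{thm: tower}
Let $L\in\srLie$ be cofibrant. Then $f_\alpha\colon L\to T_\alpha(L)$ is an $\kk$-completion for all sufficiently large $\alpha$.
\end{thm}

\begin{proof}
Suppose first that $L$ is $\kk$-complete. Then each $f_\alpha$ is Henselian by Theorem~\ref{thm: complete}. We show by induction on $n\geq-1$ that $S^n_\alpha=0$ for all $\alpha$.

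The image $S$ of $\pi_0T_\beta\to\pi_0T_\alpha$ is the same subalgebra for all $\beta\geq\alpha^*$; it is the preimage of $S^{-1}_\alpha$. Applying Lemma~\ref{lmm: step} at $\beta$ and mapping down to $\pi_0T_\alpha$, we get $S\subset f_\alpha(\pi_0L)+D(S)$. So $S^{-1}_\alpha=0$ by Lemma~\ref{lmm: nakayama}(1).

Now let $n\geq0$ and choose a good $\lambda\geq\alpha^*$. By the inductive hypothesis and Lemma~\ref{lmm: good}, the map $f_\lambda$ is $n$-connected. By Lemma~\ref{lmm: step}, the image of $A^n_{\lambda+1}$ in $A^n_\lambda$ lies in $D_L(A^n_\lambda)$. Both $A^n_{\lambda+1}$ and $A^n_\lambda$ have image $S^n_\alpha$ in $A^n_\alpha$. Hence $S^n_\alpha\subset D_L(S^n_\alpha)$, and $S^n_\alpha=0$ by Lemma~\ref{lmm: nakayama}(2). This completes the induction. By Lemma~\ref{lmm: good}, $f_\lambda$ is a weak equivalence for every good $\lambda$.

For a general $L$, choose an $\kk$-completion $L\to L'$ with $L'$ cofibrant. By transfinite induction, it induces weak equivalences $T_\alpha(L)\to T_\alpha(L')$. By the previous case, $L\to T_\lambda(L)$ is an $\kk$-equivalence for some $\lambda$. Finally, whenever $f_\alpha$ is an $\kk$-equivalence, $C_\alpha$ is acyclic and $T_{\alpha+1}\to T_\alpha$ is a trivial fibration. By induction, $T_\alpha\to T_\lambda$ is a trivial fibration for all $\alpha\geq\lambda$.
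\end{proof}

\begin{cor}\label{cor: pronilpotent}
An object of $\srLie$ is $\kk$-complete if and only if it is pronilpotent.
\end{cor}

\begin{proof}
We have seen that pronilpotent objects are $\kk$-complete. By the last proof, an $\kk$-complete object is weakly equivalent to some $T_\lambda$.
\end{proof}

\section{Koszul duality}\label{sec: koszul}
In Section~\ref{sec: any field} we extend Konovalov's equivalence to imperfect fields and combine it with Theorem~\ref{intro A}. In Section~\ref{sec: model} we prove Theorem~\ref{intro D}.

\subsection{Arbitrary fields}\label{sec: any field}
A coaugmented cocommutative coalgebra is \emph{truncated} if it is a union of finite-dimensional coaugmented subcoalgebras $C$ such that $x^p=0$ for all $x$ in the augmentation ideal of $C^*$. Let $\sotrcoalg$ be the category of simplicial truncated coalgebras with $C_0=\kk$. Let $\sCA_0$ be its $\infty$-categorical localization at the weak equivalences of underlying simplicial vector spaces.

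For a simplicial cocommutative Hopf algebra $H$, let $\barW H$ be the classifying coalgebra, $(\barW H)_n=H_{n-1}\otimes\cdots\otimes H_0$. For $C\in\sotrcoalg$, let $GC$ be the Kan loop construction of~\cite[Section~3.1]{Kon22}. The Hopf algebra $(GC)_n$ is the tensor algebra on the vector space $C_{n+1}/s_0C_n$, with comultiplication induced from $C_{n+1}$ and with degeneracies $s_i[x]=[s_{i+1}x]$. Let $P$ denote primitive elements. For perfect $\kk$, the following facts are proved in~\cite[Theorem~A and Section~3.2]{Kon22}.
\begin{itemize}
\item[(K1)] There is a natural isomorphism $\pi_n\barW U^r(L)\cong\widetilde H_n(L;\kk)$, $n\geq1$.
\item[(K2)] The Hopf algebras $(GC)_n$ are primitively generated, the functor $PG$ is left adjoint to $\barW U^r$, and the unit $C\to\barW U^rPG(C)$ is a weak equivalence.
\end{itemize}

\begin{lmm}\label{lmm: base change}
Statements \textup{(K1)} and \textup{(K2)} hold over any field of characteristic $p$.
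\end{lmm}

\begin{proof}
The formulas for $\barW$ and $G$ make sense over any field, since a conilpotent bialgebra has an antipode. As for simplicial sets~\cite[\S27]{May67}, both maps $GC\to H$ and maps $C\to\barW H$ correspond to twisting functions, here consisting of coalgebra maps $C_{n+1}\to H_n$. Thus $G$, $\barW$, and the unit commute with extension of scalars. So do $P$, $U^r$, $\LQ$, and the natural map from $\barW U^r(L)/\kk$ to the Kan suspension of $QL$ which induces~(K1) for cofibrant $L$. Primitive generation and weak equivalences can be checked over the perfect closure of $\kk$. It remains to recall that, over any field, $U^r$ and $P$ are inverse equivalences between restricted Lie algebras and primitively generated Hopf algebras~\cite[Theorem~6.11]{MM65}.
\end{proof}

\begin{thm}\label{thm: koszul}
The functor $\barW U^r$ induces an equivalence from the full subcategory of $\sL$ spanned by the objects described in Theorem~\ref{intro A} to $\sCA_0$.
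\end{thm}

\begin{proof}
By Lemma~\ref{lmm: base change}, $\barW U^r$ takes $\kk$-equivalences to weak equivalences, $PG$ takes weak equivalences to $\kk$-equivalences, and the unit is a weak equivalence. By a triangle identity, the counit is an $\kk$-equivalence. So $\sCA_0$ is the localization of $\sL$ at the $\kk$-equivalences. By Corollary~\ref{cor: completion} and Theorem~\ref{thm: whitehead}, the $\kk$-complete objects form a reflective subcategory of $\sL$ whose reflector inverts exactly these maps. This subcategory is therefore equivalent to the localization.
\end{proof}

\subsection{Model structures}\label{sec: model}
In this subsection $\kk$ is perfect. We use two model categories from~\cite[Section~3.2]{Kon22}. In $\srLiexi$, the weak equivalences are the $\kk$-equivalences and the cofibrations are those of $\srLie$. In $\sotrcoalg$, the weak equivalences are as above and the cofibrations are the injections.

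\begin{thm}\label{thm: fibrations}
The set $\calJ$ generates the trivial cofibrations of $\srLiexi$. The fibrations of $\srLiexi$ are the Henselian fibrations.
\end{thm}

\begin{proof}
The maps in $\calJ$ are trivial cofibrations in $\srLiexi$, and hence so are all relative $\calJ$-cell complexes. Therefore the retract argument in Proposition~\ref{prop: J}(2) works for an arbitrary source $A$. The second claim now follows from Proposition~\ref{prop: J}(1).
\end{proof}

By~\cite[Sections~2.2--2.3]{Kon22}, the functor $C\mapsto\overline C=C/\kk$ from truncated coalgebras to vector spaces creates colimits and has right adjoint $\Symtr$. Moreover, the forgetful functor from primitively generated Hopf algebras to truncated coalgebras has a left adjoint $\mathsf H$, where $\mathsf H(C)$ is the tensor algebra on $\overline C$.

\begin{lmm}\label{lmm: lifting}
Let $\iota$ be an injection of truncated coalgebras and let $q\colon\fe\to\fb$ be a surjection of restricted Lie algebras. Then $P\mathsf H(\iota)$ has the left lifting property against $q$.
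\end{lmm}

\begin{proof}
By adjunction, we have to lift $\iota$ against the coalgebra map $U^r(q)$. Choose an ordered basis of $\fe$ which consists of a basis of $\ker(q)$ and lifts of a basis of $\fb$. By the Poincar\'e--Birkhoff--Witt theorem, ordered monomials give linear isomorphisms $\Symtr(\fe)\cong U^r(\fe)$ and $\Symtr(\fb)\cong U^r(\fb)$. They preserve comultiplication, since the basis elements are primitive, and they identify $U^r(q)$ with $\Symtr(q)$. So it remains to lift an injection of vector spaces against a surjection, which is always possible.
\end{proof}

\begin{thm}\label{thm: quillen}
The adjunction $PG\colon\sotrcoalg\rightleftarrows\srLiexi:\barW U^r$ is a Quillen equivalence.
\end{thm}

\begin{proof}
We first show that $PG$ takes an injection $C\to C'$ to a cofibration. The relative matching maps of a trivial fibration in $\srLie$ are surjective. By the usual induction over skeleta~\cite[Chapter~15]{Hir03}, it suffices to show that the relative latching maps of $PG(C)\to PG(C')$ lift against surjections.

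Latching objects involve only degeneracies. The degeneracies of $GC$ are obtained by applying $\mathsf H$ to coalgebra maps, and $\mathsf H$ preserves colimits. So the $n$-th relative latching map is $P\mathsf H(\iota_n)$, where $\iota_n$ is the relative latching map for the quotient coalgebras of $C_{n+1}$ and $C'_{n+1}$ by the images of $s_0$. By the Dold--Kan decomposition,
$$C_{n+1}/s_0C_n\cong\bigoplus_{[n]\twoheadrightarrow[j]}N_{j+1}\overline C,$$
naturally in $C$ and compatibly with degeneracies. The latching object is the sum of the terms with $j<n$. Since $N\overline C\to N\overline{C'}$ is injective, so is $\iota_n$, and Lemma~\ref{lmm: lifting} applies.

By~(K1) and~(K2), $PG$ takes weak equivalences to $\kk$-equivalences, and so it is a left Quillen functor. Its right adjoint preserves and reflects weak equivalences, and the unit is a weak equivalence. This implies the theorem.
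\end{proof}

\section{Free restricted Lie algebra on two generators}\label{sec: free}
In this section we prove Theorem~\ref{intro C}. In Section~\ref{sec: test} we construct a Henselian algebra $\fh$ out of power series. In Section~\ref{sec: element} we write down an element of $\pi_0(L_\xi\ff_2)$ which vanishes in all nilpotent quotients but not in $\fh$.

\subsection{A Henselian algebra of matrices}\label{sec: test}
Let $A=\kk[[t]]$, and let $S\subset A$ be the $\kk$-subalgebra generated by the space $\fa$ of additive power series from Example~\ref{exmp: naive}.

\begin{lmm}\label{lmm: transcendental}
There is a series $f\in\kk[[t^2]]$ which is transcendental over $S$.
\end{lmm}

\begin{proof}
Let $Z_d$ be the set of non-negative integers whose digits in base $p$ have sum at most $d$. Each element of $S$ is supported on some $Z_d$. The set $Z_d$ has at most $(m+1)^d$ elements below $p^m$, so it has density zero. Hence we can choose positive even integers $n_1<n_2<\cdots$ such that, for $j\geq2$,
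\begin{equation}\label{eq: gaps}
rn_j+c\notin Z_j\quad\text{whenever }1\leq r\leq j\text{ and }|c|\leq jn_{j-1}.
\end{equation}
Put $f=\sum_it^{n_i}$ and $f_j=\sum_{i<j}t^{n_i}$.

Suppose that $F(f)=0$ for a non-zero polynomial $F\in S[X]$ of degree $e$ whose coefficients are supported on $Z_d$. Write $F(f-Y)=\sum_{i=r}^eb_iY^i$, where $b_i\in A$, $b_r\neq0$, and $r\geq1$. Let $v$ be the order of $b_r$. Substituting $Y=f-f_j$, we see that $F(f_j)$ has order exactly $v+rn_j$ once $n_j>v$. On the other hand, $F(f_j)$ is supported on $Z_d+\{0,\ldots,en_{j-1}\}$. For large $j$, this contradicts~\eqref{eq: gaps}.
\end{proof}

Consider the associative algebra of matrices
$$\Lambda=\begin{pmatrix}\kk&A&A\otimes_SA\\0&S&A\\0&0&\kk\end{pmatrix},\qquad(ue_{12})(ve_{23})=(u\otimes v)e_{13}.$$
Let $\fh\subset\Lambda$ consist of the matrices with diagonal $(0,s,0)$, $s\in\fa$. It is a restricted Lie algebra under commutators and $p$-th powers.

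\begin{lmm}\label{lmm: h}
The algebra $\fh$ is Henselian.
\end{lmm}

\begin{proof}
The ideal $M=(A\otimes_SA)e_{13}$ is central in $\fh$, and $\xi M=0$. The quotient $\fh/M$ is the limit of the algebras obtained from it by reducing the three remaining entries modulo $t^n$. Each of these lies in a nilpotent non-unital associative algebra, and so it is $p$-nilpotent. The lemma follows from Example~\ref{exmp: nilpotent} and Proposition~\ref{prop: extension}.
\end{proof}

\subsection{Failure of residual nilpotence}\label{sec: element}

\begin{thm}\label{thm: free}
The algebra $\fg=\pi_0(L_\xi\ff_2)$ contains a non-zero element which is killed by every homomorphism from $\fg$ to a nilpotent Lie algebra.
\end{thm}

\begin{proof}
Let $x,y\in\fg$ be the images of the generators, and let $\delta=[x,-]$. The algebra $\fg$ is Henselian. So, for any sequence $(u_n)_{n\geq0}$ in $\fg$, the equations $z_n=u_n+\delta z_{n+1}$ have a unique solution. We denote $z_0$ by $\sum_n\delta^nu_n$; it depends linearly on the sequence. For $g=\sum a_nt^n\in A$, put $y_g=\sum_n\delta^n(a_ny)$, and define a linear map
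$$\theta\colon A\otimes_\kk A\to\fg,\qquad\theta(g\otimes g')=[y_g,y_{g'}].$$

We regard $A\otimes_\kk A$ as a subring of $\kk[[t_1,t_2]]=\kk[[t_2]][[t_1+t_2]]$. Take $f$ as in Lemma~\ref{lmm: transcendental}, and put $\beta_0=f\otimes f^2-1\otimes f^3$. Since $f$ is even, $\beta_0$ vanishes at $t_1=-t_2$. Hence there are $\beta_n\in1\otimes A$, $n\geq1$, such that
\begin{equation}\label{eq: beta}
\sum_{n\geq0}(t_1+t_2)^n\beta_n=0\quad\text{in }\kk[[t_1,t_2]].
\end{equation}
We claim that $z=\sum_n\delta^n\theta(\beta_n)$ is the required element.

Let $\rho$ be a homomorphism from $\fg$ to a nilpotent Lie algebra, and choose $N$ with $[\rho(x),-]^N=0$. By iterating the defining equations, we see that $\rho$ takes each of our infinite sums to the corresponding finite sum. Thus $\rho\theta$ factors through $\kk[t_1,t_2]/(t_1^N,t_2^N)$. By the Leibniz rule, it takes multiplication by $t_1+t_2$ to $[\rho(x),-]$. So $\rho(z)=0$ by~\eqref{eq: beta}.

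By Corollary~\ref{cor: completion} and Lemma~\ref{lmm: h}, there is a homomorphism $\psi\colon\fg\to\fh$ with $\psi(x)=te_{22}$ and $\psi(y)=e_{12}+e_{23}$. We have
$$[\psi(x),ue_{12}+ve_{23}]=-tue_{12}+tve_{23}.$$
By uniqueness of solutions in $\fh$, it follows that $\psi(y_g)=g(-t)e_{12}+g(t)e_{23}$. In particular, $\psi\theta$ takes values in the central ideal $(A\otimes_SA)e_{13}$. So $z_n=\psi\theta(\beta_n)$ solves the equations $z_n=\psi\theta(\beta_n)+[\psi(x),z_{n+1}]$, and by uniqueness again,
$$\psi(z)=\psi\theta(\beta_0)=\big(f\otimes f^2-f^2\otimes f-1\otimes f^3+f^3\otimes1\big)e_{13}.$$
The series $1,f,f^2,f^3$ are linearly independent over the fraction field $K$ of $S$. Hence this tensor is non-zero in $\kk((t))\otimes_K\kk((t))$, and so $z\neq0$.
\end{proof}

\begin{lmm}\label{lmm: finite type}
If all homotopy groups of $T\in\srLie$ are finite-dimensional, then so are all homology groups of $T$.
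\end{lmm}

\begin{proof}
As a simplicial vector space, $T$ is homotopy equivalent to a degreewise finite-dimensional one. A functor applied degreewise preserves simplicial homotopies, so each $\pi_i\Symtr(T)$ is finite-dimensional. The Poincar\'e--Birkhoff--Witt filtration shows that each $\pi_iU^r(T)$ is finite-dimensional. Finally, we use~(K1) and the first quadrant bar spectral sequence $E^1_{s,*}=(\pi_*U^r(T))^{\otimes s}\Rightarrow\pi_*\barW U^r(T)$.
\end{proof}

\begin{cor}\label{cor: omega}
The object $L_\xi\ff_2$ is not the homotopy limit of a tower $X_1\leftarrow X_2\leftarrow\cdots$ of $\kk$-complete objects with finite-dimensional homotopy groups. In particular, neither $T_\omega(\ff_2)$ nor the weight completion of $\ff_2$ is an $\kk$-completion of $\ff_2$.
\end{cor}

\begin{proof}
For such a tower, ${\lim}^1\pi_1(X_n)=0$, and so $\pi_0$ of the homotopy limit is $\lim\pi_0(X_n)$. By Corollary~\ref{cor: finite}, this algebra is residually nilpotent. By Theorem~\ref{thm: free}, $\pi_0(L_\xi\ff_2)$ is not. The objects $T_n(\ff_2)$, $n<\omega$, form such a tower by Lemma~\ref{lmm: finite type} and induction. So do the quotients of $\ff_2$ by the ideals of elements of weight greater than $n$.
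\end{proof}

\begin{rmk}
Let $L=L_\xi\ff_2$. By Lemma~\ref{lmm: finite type}, the partial totalizations of the Bousfield--Kan resolution $[q]\mapsto(\triv\circ\LQ)^{q+1}(L)$ form a tower as in Corollary~\ref{cor: omega}. So this resolution does not converge to $L$, although $L$ is $\kk$-complete and has two-dimensional reduced homology. Thus the identification of the totalization in the proof of~\cite[Theorem~E]{Kon22} needs a further hypothesis when $\pi_0(L)\neq0$. We have made no use of that theorem.
\end{rmk}

\begin{rmk}\label{rmk: open}
We have not been able to decide whether $\pi_n(L_\xi\ff_2)=0$ for $n\geq1$. This is the analog of the question whether the homology localization of a wedge of two circles is aspherical, see~\cite{Iva21}. For the Vogel localization of a wedge of circles, which corresponds to finite systems of equations, asphericity was recently proved by V.~Ionin, S.~O.~Ivanov, A.~Kuzminskiy, and R.~Mikhailov~\cite[Corollary~E.1]{IIKM26}.
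\end{rmk}

\end{document}
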